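\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dist}{\operatorname{dist}}

\title{Local criteria for acyclicity on affine buildings\\ and CAT(0) complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grosse-Kl\"onne gave a local condition on a coefficient system $\F$ on a building $X$ of type $\widetilde A_d$ which forces $H^k(X,\F)=0$. We prove such a criterion for affine buildings of every irreducible type; in type $\widetilde A_d$ its hypothesis is weaker than his. For all locally finite complete CAT(0) complexes with convex cells we then find a local condition which is necessary and sufficient for the cohomology of pairs of convex sets to vanish in degrees $\ge k$. We deduce the exactness of Schneider--Stuhler complexes on such spaces, as conjectured by Hristova and Rumynin, and obtain resolutions of depth zero representations of complete Kac--Moody groups.
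\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $X$ be a cell complex of nonpositive curvature and let $\F$ be a cohomological coefficient system (ccs) on it. We want to detect the vanishing of $H^k(X,\F)$ by inspecting $\F$ near one cell at a time.

For oriented buildings of type $\widetilde A_d$ this was achieved by Grosse-Kl\"onne \cite[Theorem 1.2]{gk}. His condition $\Sc(k)$ asks for the exactness of
\begin{equation}\label{three}
\F(\eta)\longrightarrow\prod_{z\in M}\F(\eta\cup\{z\})\longrightarrow
\prod_{\substack{\{z,z'\}\subset M\\ \text{an edge}}}\F(\eta\cup\{z,z'\})
\end{equation}
for every $(k-1)$-simplex $\eta$ and every \emph{stable} set $M$ of vertices in its link. Stability is defined by means of the cyclic order on the vertices of a simplex, and is modelled on the intersection of lattices. Both notions belong to type $\widetilde A_d$.

Our first result, Theorem \ref{affine}, removes the restriction on the type. The orientation is replaced by a generic vector $\lambda$ in the reflection representation of the finite Weyl group $W$, and the sets $M$ are cut out of the link by half-spaces with normals in $W\lambda$. The resulting condition $\Sc_\lambda(k)$ still concerns only the sequences (\ref{three}) at $(k-1)$-simplices. It holds for constant systems and implies $H^k(X,\F)=0$. In type $\widetilde A_d$, for a suitable $\lambda$, it tests only those stable sets which consist of all vertices above a given one (Proposition \ref{typeA}). So the theorem of \cite{gk} is a special case.

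Our second result, Theorem \ref{cat}, needs no apartments and has a converse. Let $X$ be any locally finite complete CAT(0) complex with convex cells, for instance the Davis realization of a locally finite building of arbitrary Coxeter type. A direction orthogonal to a cell $\eta$ determines a \emph{half-star}: the set of cells around $\eta$ which make an acute angle with that direction. We show that the relative groups $H^k$ of stars modulo half-stars all vanish \emph{if and only if} $H^j(C',C;\F)=0$ for all $j\ge k$ and all closed convex sets $C\subset C'$ with $C$ compact. A surjectivity condition at the $(k-1)$-cells is sufficient for this, and for $k=1$ it is also necessary. In particular, the property that sections over compact convex sets extend to $X$ is local, and it implies acyclicity on every closed convex set. This is an analogue of flasqueness of the kind sought in the introduction of \cite{gk}. On a locally finite affine building it is equivalent to the exactness of (\ref{three}) for all open hemispheres $M$ in all links (Corollary \ref{hemi}).

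Both proofs are Morse theoretic, in the spirit of \cite{bb} and of the microlocal Morse lemma of \cite{ks}. The induction in the first one is that of \cite{gk}, where it is pointed out that any function separating adjacent vertices gives some criterion, the problem being to control the sets $M$. We get this control from a polyhedral norm of the vector-valued distance (for which see \cite{klm}). For the second proof we enlarge a convex set one star at a time, and compare each attaching set with a half-star. Filtrations by the distance from a point were used by Adiprasito and Benedetti \cite{ab} to collapse CAT(0) complexes, and by Caprace, Lou\'e and Thom \cite[\S2.3]{clt} to exhaust buildings. For sheaves on a real vector space it is classical that extension from compact convex sets implies acyclicity (cf.\ the exercises to \cite[Chapter II]{ks}).

We apply the second criterion to the chain complexes which Schneider and Stuhler \cite{ss} attach to smooth representations. On Bruhat--Tits buildings their exactness is well understood through \cite{ss} and the work of Vign\'eras \cite{vi}, Meyer and Solleveld \cite{ms}, and Bestvina and Savin \cite{bs}. Hristova and Rumynin \cite[Section 5]{hr} conjectured that exactness persists for geodesic systems of subgroups on CAT(0) complexes, and proved it in dimension one. We prove it in every dimension, provided the metric is complete (Corollary \ref{groups}). In positive degrees the geodesic condition is needed only for nearby points. For complete Kac--Moody groups over finite fields it follows that the representations of depth zero have Schneider--Stuhler resolutions and form a Serre subcategory.

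\section{The criterion for affine buildings}

Let $X$ be an affine building of irreducible type and dimension $d$, regarded both as a simplicial complex and as a CAT(0) space \cite{br}. It need not be locally finite. We identify a simplex with its set of vertices.

A ccs $\F$ consists of abelian groups $\F(\sigma)$ and transitive restriction maps $\F(\sigma)\to\F(\tau)$ for $\sigma\subset\tau$. Its $k$-cochains are the elements of $\prod_{\dim\sigma=k}\F(\sigma)$, with differential $(\partial c)_\tau=\sum_\sigma[\tau:\sigma]\,c_\sigma|_\tau$. For a simplex $\eta$ let $L(\eta)$ be the set of vertices of its link. For $M\subset L(\eta)$ the maps in (\ref{three}) are the relevant components of $\partial$.

Identify all apartments, in a type preserving way, with a model apartment. Let $E$ be its Euclidean vector space and $W$ the finite Weyl group. We fix a vector $\lambda\in E$ such that
$$\langle w\lambda,y-x\rangle\ne0\qquad\text{for all }w\in W\text{ and all edges }\{x,y\}.$$
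This excludes finitely many hyperplanes. The function $N(v)=\max_{w\in W}\langle w\lambda,v\rangle$ is sublinear and $W$-invariant. It is positive for $v\neq0$, because the vectors $w\lambda$ span $E$ and add up to zero. For $x,y\in X$ put $\delta(x,y)=N(y-x)$, computed in any apartment containing both points.

If $x$ is a vertex and $o\ne x$ a special vertex, we call
$$T(x,o)=\{z\in L(x)\mid \delta(o,z)<\delta(o,x)\}$$
a \emph{cap} at $x$. Lemma \ref{height} will show that it depends only on the direction of $[x,o]$ at $x$, so that caps are local objects.

For $1\le k\le d$ we say that $\F$ satisfies $\Sc_\lambda(k)$ if (\ref{three}) is exact whenever $\eta$ is a $(k-1)$-simplex and $M=T\cap L(\eta)$, where $T$ is a cap at a vertex of $\eta$ with $T\cap\eta=\emptyset$.

\begin{thm}\label{affine}
If a ccs $\F$ on $X$ satisfies $\Sc_\lambda(k)$, then $H^k(X,\F)=0$.
\end{thm}

\begin{lem}\label{height}
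Let $o$ be a special vertex and $f=\delta(o,\cdot)$.
\begin{enumerate}
\item[(1)] The function $f$ is affine on each simplex and has different values at adjacent vertices. Below any bound it takes only finitely many values on vertices.
\item[(2)] The function $f$ is convex.
\item[(3)] Let $\{x,z\}$ be an edge with $x\ne o$. In an apartment containing it and $o$,
$$f(z)-f(x)=\max\{\langle\mu,z-x\rangle\mid\mu\in W\lambda,\ \langle\mu,x-o\rangle=N(x-o)\}.$$
In particular $T(x,o)$ depends only on the germ of $[x,o]$ at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take an apartment containing $o$ and the simplex. As $o$ is special, the simplex lies in a closed Weyl chamber with tip $o$. There $f$ is given by $y\mapsto\langle w\lambda,y-o\rangle$ for a single $w$. This proves the first assertion. The second holds because the sublevel sets of $N$ are bounded.

(2) Let $m=(1-t)x+ty$ in an apartment $A$, with $0\le t\le 1$. Let $\rho:X\to A$ be the retraction centred at a chamber containing $m$. It preserves $\delta$ within each chamber. Cutting a segment $[o,u]$ into pieces which lie in chambers and using the sublinearity of $N$, we get $\delta(\rho o,\rho u)\le\delta(o,u)$. Equality holds for $u=m$. Hence
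$$f(m)=N(m-\rho o)\le(1-t)N(x-\rho o)+tN(y-\rho o)\le(1-t)f(x)+tf(y).$$

(3) By (1), the left side is the derivative of $f$ at $x$ in the direction $z-x$. For a maximum of affine functions this derivative is the right side. It does not change if $o$ is replaced by another point of $(x,o]$.
\end{proof}

For a simplex $\eta$ put
$$M_o(\eta)=\{z\in L(\eta)\mid f(z)<f(x)\text{ for all }x\in\eta\}.$$
This set is empty if $o\in\eta$. Otherwise it equals $T(x,o)\cap L(\eta)$, where $x$ is the vertex of $\eta$ with the least value of $f$; and this $x$ is the only vertex of $\eta$ with $T(x,o)\cap\eta=\emptyset$. Thus $\Sc_\lambda(k)$ says precisely that (\ref{three}) is exact for all the sets $M_o(\eta)$ with $\dim\eta=k-1$.

\begin{proof}[Proof of Theorem \ref{affine}]
Fix $o$. For a $(k-1)$-simplex $\eta$ let $s(\eta)=\sum_{x\in\eta}f(x)$. By Lemma \ref{height}(1) the values of $s$ form a sequence $s_1<s_2<\cdots$. For a $k$-simplex $\sigma$ let $\sigma^-$ be the face opposite to its lowest vertex, and call $s(\sigma^-)$ the level of $\sigma$. On all other $(k-1)$-faces of $\sigma$ the value of $s$ is smaller than the level. The simplices with $\sigma^-=\eta$ are the $\eta\cup\{z\}$ with $z\in M_o(\eta)$.

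Let $c_n$ be a $k$-cocycle which vanishes in levels $<s_n$, and let $s(\eta)=s_n$. Take an edge $\{z,z'\}\subset M_o(\eta)$. The $k$-faces of $\eta\cup\{z,z'\}$ containing both $z$ and $z'$ have level $<s_n$. So the cocycle condition shows that $(c_{n,\eta\cup\{z\}})_{z\in M_o(\eta)}$ is killed by the second map of (\ref{three}). Choose a preimage $b_\eta\in\F(\eta)$ under the first map.

Let $b_n$ be the cochain with components $b_\eta$ for $s(\eta)=s_n$ and zero elsewhere. Then $\partial b_n$ vanishes in levels $<s_n$. On a simplex $\sigma$ of level $s_n$ only the face $\sigma^-$ contributes to $\partial b_n$, so there $\partial b_n$ agrees with $c_n$. Thus $c_{n+1}=c_n-\partial b_n$ vanishes in levels $<s_{n+1}$.

Start with an arbitrary cocycle $c_1$. The resulting $b_n$ have disjoint supports, so $b=\sum_n b_n$ is a cochain, and $\partial b=c_1$.
\end{proof}

We now compare with \cite{gk}. Let $X$ be oriented of type $\widetilde A_d$. Its apartments are $\mathbb R^{d+1}/\mathbb R(1,\dots,1)$, and all vertices are special. Write $e_J=\sum_{j\in J}e_j$ for $J\subset\{0,\dots,d\}$. A \emph{pointed simplex} is a tuple $\widehat\eta=(x_1,\dots,x_k)$ with $x_t=x_k+e_{J_t}$ and
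$$\emptyset\ne J_1\subsetneq\dots\subsetneq J_k=\{0,\dots,d\}.$$
Let $N_{\widehat\eta}$ be the set of vertices $z$ for which $(z,\widehat\eta)$ is pointed. It is ordered by putting $z<z'$ if $(z,z',\widehat\eta)$ is pointed. In an apartment containing $\eta$, the elements of $N_{\widehat\eta}$ are the $x_k+e_J$ with $\emptyset\ne J\subsetneq J_1$, and greatest lower bounds are given by intersecting the sets $J$ \cite[proof of Lemma 1.1]{gk}. A subset of $N_{\widehat\eta}$ is \emph{stable} if any two of its elements have a greatest lower bound in $N_{\widehat\eta}$ which again belongs to the subset. We call the sets $\{z\in N_{\widehat\eta}\mid z\ge u\}$, for $u\in N_{\widehat\eta}$, \emph{principal}. They are stable.

\begin{pro}\label{typeA}
Let $X$ be of type $\widetilde A_d$ and $\lambda=(-d,1,\dots,1)$. Then every nonempty $M_o(\eta)$ is principal. Hence $H^k(X,\F)=0$ as soon as (\ref{three}) is exact for the principal sets at all pointed $(k-1)$-simplices.
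\end{pro}

\begin{proof}
For $J$ nonempty and proper, $\langle w\lambda,e_J\rangle$ is $|J|$ or $|J|-d-1$, so $\lambda$ is an allowed choice. List the vertices of $\eta$ so that $f(x_1)<\dots<f(x_k)$; we may assume $o\notin\eta$. In an apartment containing $o$ and $\eta$, let $I$ be the set of indices at which the coordinates of $x_k-o$ are minimal. By Lemma \ref{height}(3),
$$f(x_k+e_J)-f(x_k)=\begin{cases}|J|-d-1&\text{if }I\subset J,\\ |J|&\text{otherwise.}\end{cases}$$
The vertex $u=x_k+e_I$ is the lowest vertex of the simplex in which $(x_k,o]$ starts. So it is the same for all such apartments. The formula shows that $\widehat\eta=(x_1,\dots,x_k)$ is pointed, with $I\subset J_1$. It also shows that $x_k+e_J$ belongs to $M_o(\eta)$ exactly when $I\subset J\subsetneq J_1$. Every element of $L(\eta)$ lies in one of these apartments. Hence $M_o(\eta)$ is empty if $u=x_1$, and equals $\{z\in N_{\widehat\eta}\mid z\ge u\}$ otherwise.
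\end{proof}

Principal sets are implicit in the proof given in \cite{gk}. Testing only them is a strictly weaker requirement than $\Sc(k)$, as the following example shows. Let $d\ge4$ and $\tau=\{x,\,x+e_{\{0\}},\,x+e_{\{0,1,2\}}\}$. Let $\F$ be the quotient of the constant system $\Z$ which is zero on the simplices containing $\tau$ and $\Z$ on all others. For a vertex $v$, the sequence (\ref{three}) is exact if and only if $M$ is empty or the graph on $M$ is connected, where the edge $\tau-\{v\}$ is deleted if $v\in\tau$. The stable set $\tau-\{x\}$ therefore violates $\Sc(1)$, for either orientation. On the other hand, the graph on a principal set is connected. If it contains $\tau-\{v\}=\{y<y'\}$, write $y=v+e_J$. At least three indices lie outside $J$, so there is a further vertex above $y$ adjacent to $y'$. Deleting the edge $\{y,y'\}$ thus leaves the graph connected.

\medskip

A \emph{homological coefficient system} (hcs) $\V$ has maps $\V(\tau)\to\V(\sigma)$ for $\sigma\subset\tau$, and its homology is formed with finitely supported chains. The exact and faithful functor $\operatorname{Hom}(-,\mathbb Q/\Z)$ turns $\V$ into a ccs and its chain complex into the cochain complex of that ccs. This gives the following extension of \cite[Theorem 1.7]{gk}.

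\begin{cor}
Let $\V$ be a hcs. Suppose that
$$\bigoplus_{\{z,z'\}}\V(\eta\cup\{z,z'\})\longrightarrow\bigoplus_{z\in M}\V(\eta\cup\{z\})\longrightarrow\V(\eta)$$
is exact for all $\eta$ and $M$ occurring in $\Sc_\lambda(k)$, the first sum being over the edges in $M$. Then $H_k(X,\V)=0$.
\end{cor}

\section{The criterion for CAT(0) complexes}\label{seccat}

From now on $X$ is a locally finite regular CW complex whose topology comes from a complete CAT(0) metric for which all open cells are convex. Closed balls are then compact \cite[I.3.7]{bh}, and a compact set meets only finitely many closed cells. We write $\sigma^\circ$ and $\bar\sigma$ for the open and the closed cell, and $\sigma\le\tau$ for the face relation. Coefficient systems are defined as before.

We use the following facts about a nonempty closed convex set $C$ \cite[II.1.7, II.2.4, II.2.5]{bh}. The function $\dist(\cdot,C)$ is convex, and the nearest point projection to $C$ is $1$-Lipschitz. A point $x\in C$ is the projection of $o\notin C$ if and only if $\angle_x(o,y)\ge\pi/2$ for all $y\in C-\{x\}$.

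Call a set $Q$ of cells \emph{open} if $\sigma\in Q$ and $\sigma\le\tau$ imply $\tau\in Q$. Examples are
$$\st\eta=\{\sigma\mid\sigma\ge\eta\},\qquad P(C)=\{\sigma\mid\bar\sigma\cap C\ne\emptyset\}\quad(C\subset X).$$
We have $P(C)\subset\st\eta$ exactly when $C$ lies in the open star $O(\eta)=\bigcup_{\sigma\ge\eta}\sigma^\circ$.

For open sets $Q\subset Q'$ let $H^*(Q',Q)=H^*(Q',Q;\F)$ be the cohomology of the complex with terms
$$\prod_{\substack{\sigma_0<\dots<\sigma_n\\ \sigma_0\in Q'-Q}}\F(\sigma_n)$$
and the usual alternating differential. The groups $H^*(Q)=H^*(Q,\emptyset)$ are the derived inverse limits of $\F$ over $Q$. In particular $H^0(Q)$ consists of the compatible families $(s_\sigma)_{\sigma\in Q}$. Triples give long exact sequences, and we have the following rules.
\begin{enumerate}
\item[(R1)] $H^*(Q\cup Q',Q)=H^*(Q',Q\cap Q')$, since the two complexes coincide.
\item[(R2)] $H^0(\st\eta)=\F(\eta)$ and $H^j(\st\eta)=0$ for $j\ge1$, since $\st\eta$ has a least element.
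\item[(R3)] If $Q_0\subset Q_1\subset\cdots$ and $H^k(Q_{n+1},Q_n)=0$ for all $n$, then $H^k(\bigcup_nQ_n,Q_0)=0$. Indeed, a cocycle vanishing on $Q_n$ can be made to vanish on $Q_{n+1}$ by subtracting the coboundary of a cochain supported on chains with $\sigma_0\in Q_{n+1}-Q_n$. These cochains have disjoint supports and can be summed.
\end{enumerate}

For closed convex sets $C\subset C'$ we put $H^*(C',C)=H^*(P(C'),P(C))$ and $H^*(C)=H^*(P(C))$. If $C$ is a convex subcomplex, for instance $X$ itself, then $H^*(C)$ is the usual cellular cohomology of $\F$ on $C$. To see this, note that for $\sigma\in P(C)$ the subcomplex $C\cap\bar\sigma$ is nonempty and convex, hence contractible. By the cofinality theorem \cite[XI.9.2]{bk} we may therefore replace $P(C)$ by the poset of cells of $C$, and we get the cohomology of the barycentric subdivision of $C$.

Let $\eta$ be a cell, and let $o\notin\bar\eta$ be a point whose projection $x$ to $\bar\eta$ lies in $\eta^\circ$. We call
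\begin{align*}
D(\eta,o)&=\{\sigma\ge\eta\mid\dist(o,\bar\sigma)<\dist(o,x)\}\\
&=\{\sigma\ge\eta\mid\angle_x(o,y)<\pi/2\text{ for some }y\in\bar\sigma-\{x\}\}
\end{align*}
a \emph{half-star} at $\eta$. It does not contain $\eta$. Moving $o$ along $(x,o]$ changes neither $x$ nor the half-star. If $o$ is close to $x$, the closed ball $B'$ about $o$ of radius $\dist(o,x)$ lies in $O(\eta)$. For a slightly smaller concentric closed ball $B$ we then have
\begin{equation}\label{balls}
P(B')=\st\eta,\qquad P(B)=D(\eta,o).
\end{equation}

\begin{thm}\label{cat}
Let $\F$ be a ccs on $X$ and let $k\ge1$. Consider the following conditions.
\begin{enumerate}
\item[(a)] For every $(k-1)$-cell $\eta$ and every compact convex $U\subset O(\eta)$, the map $\F(\eta)\to H^0(U)$ is surjective.
\item[(b)] $H^k(\st\eta,D)=0$ for every cell $\eta$ and every half-star $D$ at $\eta$.
\item[(c)] $H^j(C',C)=0$ for all $j\ge k$ and all closed convex sets $C\subset C'$ with $C$ compact, possibly empty.
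\end{enumerate}
Then {\rm(a)} implies {\rm(b)}, and {\rm(b)} is equivalent to {\rm(c)}. For $k=1$ all three are equivalent. In particular each of them implies $H^j(Y,\F)=0$ for all $j\ge k$ and all convex subcomplexes $Y\subset X$.
\end{thm}

The geometry enters through the next lemma. A \emph{test pair} $(\eta,U)$ consists of a cell $\eta$ and a nonempty compact convex set $U$ which is contained in a compact convex set $U'$ such that $P(U')$ is a half-star at $\eta$.

\begin{lem}\label{step}
Let $C\subset C'$ be nonempty compact convex sets with $P(C)\ne P(C')$. Then there are a compact convex set $C_1$ with $C\subset C_1\subset C'$, a cell $\eta\notin P(C)$ and a point $q\in\eta^\circ\cap C_1$ such that:
\begin{enumerate}
\item[(i)] $P(C_1)=P(C)\cup\st\eta$;
\item[(ii)] for $b\in C$, every cell which meets $(q,b]$ belongs to $P(C)$;
\item[(iii)] $P(C)\cap\st\eta=P(U)$ for some test pair $(\eta,U)$.
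\end{enumerate}
\end{lem}

\begin{proof}
The set $Z=C'\cap\bigcup_{\sigma\notin P(C)}\bar\sigma$ is nonempty, compact and disjoint from $C$. Let $g=\dist(\cdot,C)$, and let $q\in Z$ be a point at which $g|_Z$ attains its minimum $t>0$. Define $\eta$ by $q\in\eta^\circ$. It is a face of a cell outside $P(C)$, so $\eta\notin P(C)$. Choose $\varepsilon>0$ with $\varepsilon\dist(q,b)\le t$ for all $b\in C$, and put
$$C_1=\{y\in C'\mid g(y)+\varepsilon\dist(q,y)\le t\}.$$
This set is compact and convex, contains $C$, and meets $Z$ exactly in $q$. This gives (i). For $b\in C$ the segment $(q,b]$ lies in $C'$, and $g<t$ on it by convexity. So it misses $Z$, which gives (ii).

For (iii) choose $r>0$ such that the closed ball of radius $2r$ about $q$ lies in $O(\eta)$. For $\gamma>0$ consider the compact convex set
$$U=\{y\in C'\mid\dist(q,y)\le r,\ g(y)\le t-\gamma\}.$$
It lies in $O(\eta)$ and misses $Z$, so $P(U)\subset P(C)\cap\st\eta$. Given $b\in C$, the segment $(q,b]$ meets $U$ once $\gamma$ is small. If $\sigma\in P(C)\cap\st\eta$ we may take $b\in\bar\sigma\cap C$, and then this segment lies in $\bar\sigma$. As $\st\eta$ is finite, we can fix $\gamma$ so that $U\ne\emptyset$ and $P(U)=P(C)\cap\st\eta$.

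It remains to find $U'$. The sets $U$ and $\bar\eta$ are disjoint. Choose $o\in U$ and $x\in\bar\eta$ at minimal distance $\rho$. Then $0<\rho\le r$ and $\dist(q,x)\le2r$, so $x\in\bar\eta\cap O(\eta)=\eta^\circ$. Hence the half-star $D(\eta,o)$ is defined. Let $U'=\{y\mid\dist(y,U)\le\rho'\}$, with $\rho'$ slightly smaller than $\rho$. This is a compact convex subset of $O(\eta)$ containing $U$, and
$$P(U')=\{\sigma\ge\eta\mid\dist(\bar\sigma,U)<\rho\}\supset D(\eta,o).$$
Conversely, suppose that $\sigma\ge\eta$ is not in $D(\eta,o)$. Then $x$ is the projection of $o$ to $\bar\sigma$, while $o$ is the projection of $x$ to $U$. By the description of projections through angles, the projection to the segment $[x,o]$ sends all of $\bar\sigma$ to $x$ and all of $U$ to $o$. It is $1$-Lipschitz, so $\dist(\bar\sigma,U)\ge\rho$. Therefore $P(U')=D(\eta,o)$.
\end{proof}

Let $C\subset C'$ be nonempty, compact and convex. Since $P(C')$ is finite, finitely many applications of the lemma lead from $P(C)$ to $P(C')$. By (R1) and the sequences of triples we obtain, for every $j$:
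\begin{equation}\label{dev}
\begin{gathered}
\text{if $H^j(\st\eta,P(U))=0$ for all test pairs $(\eta,U)$ with $\eta\in P(C')$,}\\
\text{then $H^j(C',C)=0$.}
\end{gathered}
\end{equation}
Note also that $P(\{c\})$ is a star for every point $c$. So by (R2), for $j\ge1$ the vanishing of $H^j(C',\{c\})$ implies that of $H^j(C')$.

\begin{proof}[Proof of Theorem \ref{cat}]
(b)$\Rightarrow$(c). We first show that $H^k(\st\eta,P(U))=0$ for all test pairs, by induction on the cardinality of $\st\eta$. Let $U'$ be as in the definition of a test pair. In the exact sequence
$$H^k(\st\eta,P(U'))\longrightarrow H^k(\st\eta,P(U))\longrightarrow H^k(U',U)$$
the left term vanishes by (b). Every cell of $P(U')$ has $\eta$ as a proper face, and so has a smaller star. Hence the right term vanishes by (\ref{dev}) and the induction hypothesis. This completes the induction.

Now (\ref{dev}) gives $H^k(C',C)=0$ if both sets are nonempty and compact. If $C'$ is only closed, intersect it with an exhausting sequence of balls containing $C$ and use (R3). The case $C=\emptyset$ follows from the case of a point. So the vanishing in (c) holds for $j=k$. For a half-star $D$ we then get
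$$H^{k+1}(\st\eta,D)\cong H^k(D)=0$$
from (R2) and (\ref{balls}). Thus (b) holds for $k+1$, and (c) follows by induction on $j$.

(c)$\Rightarrow$(b). Apply (c) to the balls in (\ref{balls}).

(a)$\Rightarrow$(b). By (\ref{balls}) it suffices to prove, for all test pairs, that
$$H^j(\st\eta,P(U))=0\qquad\text{for }j\ge\max(1,k-\dim\eta).$$
Again we use induction on the cardinality of $\st\eta$. If $j=1$, the group is the cokernel of $\F(\eta)\to H^0(U)$. In this case $\dim\eta\ge k-1$, so $\eta$ has a face $\eta_0$ of dimension $k-1$, and $U\subset O(\eta)\subset O(\eta_0)$. By (a) the composite $\F(\eta_0)\to\F(\eta)\to H^0(U)$ is surjective, so the cokernel is zero.

If $j\ge2$, the group is $H^{j-1}(U)$. Each $\eta'\in P(U)$ satisfies $\eta'>\eta$, and therefore $j-1\ge\max(1,k-\dim\eta')$. By the induction hypothesis and (\ref{dev}) we have $H^{j-1}(U,\{c\})=0$ for a point $c\in U$. Hence $H^{j-1}(U)=0$.

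Finally, let $k=1$ and assume (c). For $\eta$ and $U$ as in (a), the map $H^0(X)\to H^0(U)$ is surjective. It factors through $H^0(\st\eta)=\F(\eta)$, so (a) holds.
\end{proof}

For a hcs $\V$ we define $H_*(Q',Q;\V)$ with direct sums in place of products; then $H_0(Q,\V)$ is the colimit of $\V$ over $Q$. Applying $\operatorname{Hom}(-,\mathbb Q/\Z)$, we see that \emph{Theorem \ref{cat} also holds in homology}, with (a) replaced by the injectivity of $H_0(U,\V)\to\V(\eta)$.

\medskip

For the rest of this section let $X$ be a locally finite affine building of irreducible type. For $M\subset L(\eta)$ put $Q_M=\{\sigma\ge\eta\mid\sigma\cap M\ne\emptyset\}$. An element of $H^0(Q_M)$ is the same as a family of elements of the groups $\F(\eta\cup\{z\})$, $z\in M$, which agree on the simplices $\eta\cup\{z,z'\}$. After adjusting signs by the incidence numbers we see:
\begin{equation}\label{transl}
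\text{(\ref{three}) is exact}\iff\F(\eta)\to H^0(Q_M)\text{ is surjective.}
\end{equation}
The link of $\eta$ is a spherical building. A \emph{hemisphere} is the set of its vertices at distance $<\pi/2$ from one of its points.

\begin{cor}\label{hemi}
The sequence (\ref{three}) is exact for all simplices $\eta$ and all hemispheres $M\subset L(\eta)$ if and only if both of the following hold: $H^j(C)=0$ for all $j\ge1$ and all closed convex $C$, and $H^0(X)\to H^0(C)$ is surjective for all compact convex $C$.
\end{cor}

\begin{proof}
In the definition of $D(\eta,o)$ the segment $[x,o]$ is orthogonal to $\eta$. So it defines a point $\xi$ of the link, and every point of the link arises in this way. In an apartment containing $o$ and a simplex $\sigma\ge\eta$, the affine function $y\mapsto\langle y-x,o-x\rangle$ vanishes on $\eta$. It is positive somewhere on $\bar\sigma$ exactly when it is positive at a vertex of $\sigma-\eta$. Hence $D(\eta,o)=Q_M$, where $M$ is the hemisphere about $\xi$. Now use (\ref{transl}) and Theorem \ref{cat} with $k=1$.
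\end{proof}

\begin{pro}\label{compare}
Condition {\rm(a)} of Theorem \ref{cat} implies $\Sc_\lambda(k)$ for every $\lambda$.
\end{pro}

\begin{proof}
Let $M=M_o(\eta)$ be nonempty, $f=\delta(o,\cdot)$ and $m=\max_Mf$. Any two simplices containing $\eta$ lie in an apartment, and in an apartment the closed star of $\eta$ is an intersection of half-spaces. So the closed star of $\eta$ in $X$ is convex. By Lemma \ref{height}(2) its intersection $Y$ with $\{f\le m\}$ is convex too. Let $b$ be the barycentre of $\eta$, and let $U$ be the set of midpoints of the segments $[b,y]$ with $y\in Y$. The same apartments show that $U$ is convex. It is a compact subset of $O(\eta)$.

For $\sigma\ge\eta$, the closed simplex $\bar\sigma$ meets $U$ exactly when it meets $Y$. Since $f$ is affine on $\bar\sigma$, this happens exactly when $\sigma$ has a vertex in $M$. So $P(U)=Q_M$, and (\ref{transl}) applies.
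\end{proof}

Local finiteness was used here only to make $U$ compact. In general, the connectedness of $U$ shows that the graph on $M$ is connected. So constant systems satisfy $\Sc_\lambda(k)$ on every affine building of irreducible type.

The converse of Proposition \ref{compare} fails. In type $\widetilde A_2$ let $\F$ be the constant system $\Z$ on the two closed edges $\{x,x+e_0\}$ and $\{x,x+e_1\}$, extended by zero. A principal set at $x$ contains at most one of $x+e_0$ and $x+e_1$, so $\Sc_\lambda(k)$ holds for all $k$ with $\lambda$ as in Proposition \ref{typeA}. The hemisphere about $x+e_0+e_1$ contains both, and for it (\ref{three}) reads $\Z\to\Z^2\to0$. Thus Theorem \ref{affine} is not contained in Theorem \ref{cat}.

\section{Coefficient systems defined by idempotents}

Let $X$ be a CAT(0) complex as at the beginning of Section \ref{seccat}. We use the language of systems of idempotents, which is due to Meyer and Solleveld \cite{ms}. Let $V$ be an abelian group. Suppose given an idempotent endomorphism $e_\sigma$ of $V$ for every cell $\sigma$, such that $e_\tau V\subset e_\sigma V$ for $\sigma\le\tau$. Then $\V(\sigma)=e_\sigma V$ is a hcs. For a point $a\in\sigma^\circ$ we write $e_a=e_\sigma$, and likewise for other objects indexed by cells.

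For $a\ne b$, the segment $[a,b]$ meets finitely many open cells, each in an interval. So there is a cell $\tau(a,b)$ whose interior contains an initial part of $(a,b]$. We call the system \emph{geodesic on} a set $C\subset X$ if
$$e_ae_bV\subset e_{\tau(a,b)}V\qquad\text{for all }a\ne b\text{ in }C.$$

\begin{thm}\label{idem}
Let $C\subset X$ be closed and convex.
\begin{enumerate}
\item[(1)] If the system is geodesic on $C$, then $H_0(C,\V)\to V$ is injective, with image $\sum_{a\in C}e_aV$.
\item[(2)] If every point of $X$ has a neighbourhood on which the system is geodesic, then $H_j(C,\V)=0$ for all $j\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Each $\sigma\in P(C)$ has a point $a\in\bar\sigma\cap C$, and then $e_\sigma V\subset e_aV$. This identifies the image. For injectivity we may assume, by passing to a direct limit, that $C$ is nonempty and compact. Injectivity is clear for a point. So it suffices to pass from a compact convex set $C_0\subset C$, for which it is known, to the set $C_1$ which Lemma \ref{step} provides for $C_0\subset C$. Let $\eta$ and $q$ be as in that lemma.

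By Lemma \ref{step}(i), an element $h\in H_0(C_1,\V)$ is the sum of a class coming from $H_0(C_0,\V)$ and the class of a vector $v\in\V(\eta)$. If $h$ maps to zero in $V$, then $v\in\sum_{b\in C_0}e_bV$. Hence
$$v=e_qv\in\sum_{b\in C_0}e_qe_bV\subset\sum_{b\in C_0}\V(\tau(q,b)).$$
By Lemma \ref{step}(ii) the cells $\tau(q,b)$ lie in $P(C_0)\cap\st\eta$. So the class of $v$, and with it $h$, comes from $H_0(C_0,\V)$. That group injects into $V$, and therefore $h=0$.

(2) Let $D$ be a half-star at $\eta$. By (\ref{balls}) we have $D=P(B)$ for a ball $B$ which can be taken in any given neighbourhood of a certain point of $\eta^\circ$. By (1) the map $H_0(D,\V)\to\V(\eta)\subset V$ is injective, that is, $H_1(\st\eta,D;\V)=0$. Now apply the homological form of Theorem \ref{cat} with $k=1$.
\end{proof}

The use of Lemma \ref{step}(ii) in this proof parallels the weak convexity of the exhaustions in \cite[\S2.3]{clt}.

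\begin{cor}\label{groups}
Let $G$ be a locally profinite group and $R$ a commutative ring. For each cell $\sigma$ let $K_\sigma\subset G$ be a compact open subgroup whose pro-order is invertible in $R$. Assume that $K_\sigma\subset K_\tau$ for $\sigma\le\tau$, and that
\begin{equation}\label{geo}
K_{\tau(a,b)}\subset K_aK_b\qquad\text{for all }a\ne b\text{ in }X.
\end{equation}
Then, for every smooth $R[G]$-module $V$ and every convex subcomplex $Y\subset X$, the cellular chain complex
$$\cdots\longrightarrow\bigoplus_{\sigma\in Y^1}V^{K_\sigma}\longrightarrow\bigoplus_{x\in Y^0}V^{K_x}\longrightarrow\sum_{x\in Y^0}V^{K_x}\longrightarrow0$$
is exact; here $Y^j$ is the set of $j$-cells of $Y$. The modules with $V=\sum_{x\in X^0}V^{K_x}$ form a Serre subcategory of the category of smooth $R[G]$-modules.
\end{cor}

\begin{proof}
Let $e_\sigma$ be the averaging operator of $K_\sigma$, and let $\tau=\tau(a,b)$. By (\ref{geo}) we have $e_age_b=e_ae_b$ for all $g\in K_\tau$. Averaging over $g$ and using $K_a\subset K_\tau$, we get
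$$e_ae_b=e_ae_\tau e_b=e_\tau e_b.$$
So the system is geodesic on $X$, and Theorem \ref{idem} gives the exactness.

The terms of the unaugmented complex for $Y=X$ are exact functors of $V$, and its homology is concentrated in degree $0$. Hence $V\mapsto\sum_xV^{K_x}$ is exact, and so is $V\mapsto V/\sum_xV^{K_x}$. The kernel of an exact functor is a Serre subcategory.
\end{proof}

In the conjecture of Hristova and Rumynin \cite[Section 5]{hr} the cells are simplices. The groups at adjacent vertices satisfy $K_zK_{z'}=K_{z'}K_z$, and $K_\sigma$ is the product of the groups at the vertices of $\sigma$. The geodesic hypothesis is that $K_z\subset K_aK_b$ for the vertices $z$ of $\tau(a,b)$. For such a vertex,
$$K_zK_aK_b=K_aK_zK_b\subset K_aK_b.$$
So $K_aK_b$ is stable under left multiplication by $K_{\tau(a,b)}$, and (\ref{geo}) holds. Corollary \ref{groups} therefore gives the conjectured exactness whenever the metric is complete. We make no claim for incomplete metrics.

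\medskip

Finally, let $\Lambda$ be a split Kac--Moody group over a finite field of characteristic $p$. Let $G$ be the closure of its image in the automorphism group of its positive building, and let $X$ be the Davis realization of that building. This is a locally finite, piecewise Euclidean, complete CAT(0) simplicial complex \cite[Theorem 18.3.1]{da}. The chambers containing a point $a\in X$ form a spherical residue $\operatorname{Res}(a)$, which depends only on the open cell of $a$. Let $K_a\subset G$ be the closure of the image of the unipotent radical of the stabilizer of $\operatorname{Res}(a)$ in $\Lambda$.

We need the following consequences of the Levi decomposition (\cite[6.2]{re}, \cite[1.C]{rr}). The group $K_a$ is open and pro-$p$, and it is normal in the stabilizer of $\operatorname{Res}(a)$ in $G$. If $a$ lies in the standard apartment $A$, then $K_a$ contains the root group $U_\alpha$ whenever $a$ is interior to the half-apartment $\alpha$. If also $a'\in A$ and $\operatorname{Res}(a')\subset\operatorname{Res}(a)$, then $K_{a'}$ is generated by $K_a$ and those $U_\alpha$ for which $a$ lies on the wall of $\alpha$ and $a'$ is interior to $\alpha$.

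We say that a smooth representation $V$ of $G$ has \emph{depth zero} if $V=\sum_{x\in X^0}V^{K_x}$.

\begin{cor}
Let $R$ be a commutative $\Z[\frac1p]$-algebra. For every smooth $R[G]$-module $V$ of depth zero, the chain complex of $X$ with coefficients in $\sigma\mapsto V^{K_\sigma}$ is a resolution of $V$. The modules of depth zero form a Serre subcategory.
\end{cor}

\begin{proof}
We check (\ref{geo}). After conjugating by an element of $\Lambda$ we may assume $a,b\in A$. Let $a'\in(a,b]$ lie in the interior of $\tau(a,b)$; then $\operatorname{Res}(a')\subset\operatorname{Res}(a)$. Suppose that $a$ lies on the wall of $\alpha$ and that $a'$ is interior to $\alpha$. The opposite closed half-apartment is convex and contains $a$ but not $a'$, so it does not contain $b$. Hence $U_\alpha\subset K_b$. Thus $K_{a'}$ is generated by its normal subgroup $K_a$ and by subgroups of $K_b$, which gives $K_{a'}\subset K_aK_b$. Now apply Corollary \ref{groups}.
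\end{proof}

\begin{thebibliography}{99}
\bibitem{ab}{\it K. Adiprasito and B. Benedetti}, Collapsibility of CAT(0) spaces, Geom. Dedicata {\bf 206} (2020), 181--199
\bibitem{bb}{\it M. Bestvina and N. Brady}, Morse theory and finiteness properties of groups, Invent. Math. {\bf 129} (1997), 445--470
\bibitem{bs}{\it M. Bestvina and G. Savin}, Bounded contractions for affine buildings, arXiv:1708.03707
\bibitem{bk}{\it A. K. Bousfield and D. M. Kan}, Homotopy limits, completions and localizations, Lecture Notes in Math. {\bf 304}, Springer (1972)
\bibitem{bh}{\it M. R. Bridson and A. Haefliger}, Metric spaces of non-positive curvature, Springer (1999)
\bibitem{br}{\it K. S. Brown}, Buildings, Springer (1989)
\bibitem{clt}{\it P.-E. Caprace, A. Lou\'e and A. Thom}, Metric structure in Hecke-induced modules for groups acting on buildings, arXiv:2611.30901
\bibitem{da}{\it M. W. Davis}, The geometry and topology of Coxeter groups, Princeton University Press (2008)
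\bibitem{gk}{\it E. Grosse-Kl\"onne}, Acyclic coefficient systems on buildings, Compositio Math. {\bf 141} (2005), 769--786
\bibitem{hr}{\it K. Hristova and D. Rumynin}, Kac--Moody groups and cosheaves on Davis building, J. Algebra {\bf 515} (2018), 202--235; arXiv:1704.07880
\bibitem{klm}{\it M. Kapovich, B. Leeb and J. J. Millson}, Polygons in buildings and their refined side lengths, Geom. Funct. Anal. {\bf 19} (2009), 1081--1100
\bibitem{ks}{\it M. Kashiwara and P. Schapira}, Sheaves on manifolds, Springer (1990)
\bibitem{ms}{\it R. Meyer and M. Solleveld}, Resolutions for representations of reductive $p$-adic groups via their buildings, J. reine angew. Math. {\bf 647} (2010), 115--150; arXiv:0902.4856
\bibitem{re}{\it B. R\'emy}, Groupes de Kac--Moody d\'eploy\'es et presque d\'eploy\'es, Ast\'erisque {\bf 277} (2002)
\bibitem{rr}{\it B. R\'emy and M. Ronan}, Topological groups of Kac--Moody type, right-angled twinnings and their lattices, Comment. Math. Helv. {\bf 81} (2006), 191--219
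\bibitem{ss}{\it P. Schneider and U. Stuhler}, Representation theory and sheaves on the Bruhat--Tits building, Publ. Math. IHES {\bf 85} (1997), 97--191
\bibitem{vi}{\it M.-F. Vign\'eras}, Cohomology of sheaves on the building and $R$-representations, Invent. Math. {\bf 127} (1997), 349--373
\end{thebibliography}
\end{document}
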